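\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\def\qed{$\Box$\medskip}
\def\P{{\bf P}}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\G{{\bf G}}
\def\cX{{\cal X}}
\def\cW{{\cal W}}
\def\cZ{{\cal Z}}
\def\cG{{\cal G}}
\def\cB{{\cal B}}
\def\cE{{\cal E}}
\def\cF{{\cal F}}
\def\cT{{\cal T}}
\def\cI{{\cal I}}
\def\cL{{\cal L}}
\def\cO{{\cal O}}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\hp{\hat{\pi}}
\def\dv{\mathop{\rm div}\nolimits}
\def\Res{\mathop{\rm Res}\nolimits}

\begin{document}
\title{Cycles on a Quotient Which Vanish Equivariantly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This paper bounds the information lost when the integral Chow groups of a quotient are replaced by equivariant Chow groups. Let a $g$-dimensional linear algebraic group $G$ act properly on an algebraic space $X$, with quotient $Y$. Edidin and Graham \cite{EG} proved that the natural maps
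$$\hp: A_i(Y) \rightarrow A^G_{i+g}(X), \qquad \pi^*: A^j(Y) \rightarrow A^j_G(X)$$
on Chow groups and on operational Chow rings are isomorphisms after tensoring with $\Q$. We work over an algebraically closed field of characteristic $0$, where both maps are defined over $\Z$. We show that their kernels are killed by integers which depend only on the codimension and on the orders of the stabilizers.

The earlier comparisons between a stack and its moduli space (\cite{Gi}, \cite{Vi}, \cite{EG}, \cite{Kr1}) use rational coefficients. Integral computations exist for special classes, such as toric stacks (\cite{Iw}, \cite{JT}). If the stack $[X/G]$ has a finite flat cover by a scheme (see \cite{KV}), then the degree of the cover kills the kernel of $\hp$. However, this degree is a multiple of the index of a gerbe, and can be arbitrarily large even when every stabilizer has order $2$ (Section \ref{index}). We know of no earlier bound in terms of the stabilizers alone.

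Suppose that the order of every stabilizer divides $N$, and let $j = \dim Y - i$. For smooth $X$ we prove that the kernel of $\hp$ is killed by $t_jN^{j+2}$, where $t_j$ is an explicit product of primes $p \leq j$. The kernel can contain an element of order $N^j$, so the exponent of $N$ is within $2$ of the best possible. For arbitrary $X$ the kernel of $\pi^*$ is killed by $t_jN^{j+1}$, and again the exponent is within $2$ of the best possible. The kernel of $\hp$ for singular $X$ is killed by $c_jN^{2j+2}$, with $c_j$ depending only on $j$. When the residual gerbes are neutral we obtain the optimal bound $N^j$, with no condition on the singularities. We have not been able to decide whether $N^j$ always suffices.

The main step concerns a gerbe of order $m$ over a smooth variety. There the Adams operation $\psi^m$ carries $K$-theory of the gerbe to $K$-theory of the base, at least for a tower of $\mu_p$-gerbes. The difficulty is that this descent is not known to respect codimension. We map algebraic cobordism to $K$-theory, and use a formal group law of height $2$ to show that $m\psi^m$ descends integrally. This is enough to return to Chow groups.

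The argument depends on Vishik's classification of cohomology operations \cite{Vk2}. Sechin \cite{Se} and Sechin and Semenov \cite{SS} used that classification, with Morava $K$-theories, to bound torsion in Chow groups. Detecting cobordism classes in $K$-theory is the idea of the Hattori--Stong theorem. The factor $p$ found in Section \ref{residue} is the height $2$ cardinality of $B\Z/p$ in the sense of Hopkins and Lurie \cite{HL}, which suggested the computation.

\section{Definitions and basic properties}
\subsection{Conventions and notation}
The ground field $k$ is algebraically closed of characteristic $0$, and all spaces are of finite type. By a {\em stack} we mean a quotient $\cX = [X/G]$ for a proper action. It is a separated Deligne--Mumford stack, with coarse moduli space $\pi: \cX \rightarrow Y$. We write $A_i(\cX) = A^G_{i+g}(X)$. By definition this is a Chow group of the {\em mixed space} $(X \times U)/G$, where $U$ is an open set in a representation, $G$ acts freely on $U$, and the complement of $U$ has high codimension. It does not depend on the presentation \cite{EG}, so we may take $G = GL_r$. If $\cX$ is smooth of dimension $n$, then $A_{n-j}(\cX)$ is identified with the operational group $A^j(\cX)$.

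Throughout, $N$ is a common multiple of the orders of the stabilizers, $n = \dim Y$, and $j = n-i \geq 1$. Set
$$t_j = \prod_{p \mbox{ \scriptsize prime}} p^{\lfloor (j-1)/(p-1) \rfloor}, \qquad c_j = t_j \prod_{d=1}^{j-1} (2 \cdot d!).$$
Thus $t_1 = 1$, $t_2 = 2$ and $t_3 = 12$.

\subsection{The comparison map}
For a subvariety $W \subset Y$ let $\cW = \pi^{-1}(W)_{red}$. The generic fiber of $\cW \rightarrow W$ is the {\em residual gerbe} $\cG_W$. It is {\em neutral} if it has a $k(W)$-point. Let $n_W$ be the order of its stabilizer, and put $\hp[W] = n_W[\cW]$.

If $\varphi$ is a nonzero rational section of a line bundle on $W$, then
\begin{equation} \label{divisor}
\hp(\dv_W \varphi) = n_W \dv_{\cW} \varphi.
\end{equation}
If $f$ is a proper representable map of stacks, and $\bar{f}$ is the map of coarse spaces, then
\begin{equation} \label{push}
f_* \hp = \hp \bar{f}_*.
\end{equation}
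These are identities of cycles (\cite{Vi}, \cite[Section 4]{EG}), so they hold over $\Z$. By (\ref{divisor}), $\hp$ passes to rational equivalence and commutes with first Chern classes of line bundles on $Y$. If $\dim Y \leq i$, then $A_i(Y)$ and $A_i(\cX)$ are free on the $i$-dimensional components, and $\hp$ is injective.

\subsection{Gerbes} \label{gerbes}
A map $\rho: \cG \rightarrow \cB$ is a {\em gerbe of order $m$} if, \'etale locally on $\cB$, it is the projection from $\cB \times BH$ with $|H| = m$. We use the following standard facts.

(G1) A smooth separated Deligne--Mumford stack is a quotient stack if its generic stabilizer is trivial \cite[Theorem 2.18]{EHKV}, or if its coarse space is quasi-projective (\cite{KV}, \cite[Theorem 4.4]{Kr2}).

(G2) One can rigidify along any finite \'etale normal subgroup of the inertia \cite[Appendix A]{AOV}. Suppose $\cX$ is smooth and connected, with generic stabilizer of order $m$. The components of the inertia which dominate $\cX$ form such a subgroup. We obtain a gerbe $\rho: \cX \rightarrow \cX'$ of order $m$. The stack $\cX'$ is smooth, with coarse space $Y$ and trivial generic stabilizer, and the orders of its stabilizers divide $N/m$. Moreover $\hp = m\, \rho^* \hp'$, where $\hp'$ is the comparison map of $\cX'$.

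(G3) If $\cB$ is a smooth connected stack and $j$ is given, there is a smooth quasi-projective variety $B \rightarrow \cB$ such that $A^j(\cB) \rightarrow A^j(B)$ is injective. To find it, apply Chow's lemma and resolution of singularities to a mixed space.

\section{Examples}
The first example gives our lower bounds. The second shows why covers by schemes cannot give upper bounds.

\subsection{A kernel with an element of order $N^j$} \label{lower}
Let $B = (\P^j)^{j+1}$, with hyperplane classes $h, x_1, \ldots, x_j$, and put $x_0 = 0$. For $1 \leq s \leq j$ let
$$E_s = \cO(h)^{\oplus (s-1)} \oplus \cO(Nx_s - x_{s-1}).$$
Let $Y$ be the fiber product over $B$ of the complements of the zero sections of the $E_s$. Then
$$A^*(Y) = A^*(B)/\big(h^{s-1}(Nx_s - x_{s-1}) : 1 \leq s \leq j\big).$$
This ring is bigraded by the degree in $h$ and the total degree in the $x_s$. Its part of bidegree $(j-1,1)$ is cyclic of order $N^j$, generated by $z = h^{j-1}x_j$.

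Let $X \rightarrow Y$ be the $\G_m$-bundle of $\cO(h)$, and let $G = \G_m$ act through its $N$-th power. The action is proper, every stabilizer is $\mu_N$, and $A^*_G(X) = A^*(Y)[t]/(Nt - h)$. In this ring $Nx_1 = 0$, and for $s \geq 2$
$$Nh^{s-1}x_s = h^{s-1}x_{s-1} = t \cdot Nh^{s-2}x_{s-1}.$$
Hence $\hp(z) = \pi^*(Nz) = 0$. So the kernel of $\hp$ contains an element of order $N^j$, and the kernel of $\pi^*$ contains one of order $N^{j-1}$. Here $X$ is smooth and all residual gerbes are neutral.

\subsection{Stabilizers of order $2$} \label{index}
Let $G$ be an extraspecial group of order $2^{2r+1}$, acting on $X = \G_m^{2r}$ through its quotient $\{\pm 1\}^{2r}$. Then $[X/G]$ is a $\mu_2$-gerbe over a torus $Y$. In suitable coordinates its Brauer class is $(a_1,b_1) + \cdots + (a_r,b_r)$, which has index $2^r$. Thus every generically finite cover of $[X/G]$ by a variety has degree divisible by $2^{r+1}$. By contrast, the bounds below do not depend on $r$.

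\section{Integral Chow groups of quotients}
\subsection{Bounds for the kernel}

\begin{thm} \label{main}
Let $G$ act properly on $X$, with $n$-dimensional quotient $Y$ and with stabilizers of order dividing $N$. Let $\kappa$ be the kernel of $\hp: A_{n-j}(Y) \rightarrow A^G_{n-j+g}(X)$.

(a) If $X$ is smooth, $Y$ is irreducible and the generic stabilizer has order $m$, then $\kappa$ is killed by $t_j m^2 N^j$.

(b) For arbitrary $X$, the group $\kappa$ is killed by $c_j N^{2j+2}$.

(c) If every residual gerbe is neutral, then $\kappa$ is killed by $N^j$.
\end{thm}

\begin{thm} \label{operational}
With the hypotheses of Theorem \ref{main}, and for arbitrary $X$, the kernel of the map of operational Chow groups $\pi^*: A^j(Y) \rightarrow A^j_G(X)$ is killed by $t_jN^{j+1}$.
\end{thm}

Both theorems rest on the next one, which is proved in Section \ref{s.gerbes}.

\begin{thm} \label{gerbe}
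Let $\rho: \cG \rightarrow \cB$ be a gerbe of order $m$ between smooth connected stacks. Then the kernel of $\rho^*: A^j(\cB) \rightarrow A^j(\cG)$ is killed by $t_j m^{j+1}$.
\end{thm}

\begin{cor}
Let $P \rightarrow Y$ be a Severi--Brauer scheme over a smooth quasi-projective variety, with Brauer class of order $m$. Then the kernel of $A^j(Y) \rightarrow A^j(P)$ is killed by $t_jm^{j+1}$, whatever the index of $P$.
\end{cor}
Proof. Lift the Brauer class to a $\mu_m$-gerbe $\cG$. Then $P \times_Y \cG$ is the projectivization of a vector bundle on $\cG$. So a class which vanishes on $P$ vanishes on $\cG$. \qed

{\bf Remarks.} (1) By Section \ref{lower}, the bound in Theorem \ref{main}(c) is optimal for all $N$ and $j$. The bounds in Theorem \ref{main}(a) and Theorem \ref{operational} exceed the lower bounds of that section by a factor of at most $t_jN^2$.

(2) In Theorem \ref{main}(a) and Theorem \ref{gerbe}, the proofs use only the part of $t_j$ at primes dividing $m$. In particular, for a generically free action on a smooth space the bound is $N^j$.

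(3) The hypothesis of Theorem \ref{main}(c) holds if $G$ is a torus, because a torsor under a split torus over a field is trivial.

(4) The theorems bound the torsion of the Chow groups of a moduli space in terms of the torsion for its moduli stack. For instance, if $X$ is smooth and $A^G_{n-j+g}(X)$ is torsion free, then the torsion of $A_{n-j}(Y)$ is killed by $t_jN^{j+2}$.

\subsection{Preliminaries}
We need two estimates which do not use cobordism. The first depends on a splitting field of the generic gerbe.

\begin{prop} \label{split}
Let $\cX$ be smooth and connected. Suppose that $\cG_Y$ has a point over a finite extension $L$ of $k(Y)$, and put $\delta = n_Y[L:k(Y)]$. Then the kernel of $\hp$ on $A_{n-j}(Y)$ is killed by $\delta N^j$.
\end{prop}
Proof. {\em Step 1: a cover by a torus quotient.} Write $\cX = [X/GL_r]$. Let $\cF \rightarrow \cX$ be the complete flag bundle of the associated vector bundle, and let $F$ be its coarse space. Each $\chi \in \Z^r$ gives a tautological line bundle $L_\chi$ on $\cF$. A finite subgroup of a Borel subgroup meets the unipotent radical trivially. Hence the stabilizers of $\cF$ are abelian, and all their characters come from the $L_\chi$.

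Lift the given $L$-point to $\cF$, and trivialize the $L_\chi$ there, compatibly with tensor products. By Chow's lemma and resolution, $L$ has a smooth quasi-projective model $Z$ which is proper over $F$. We can arrange that the lift and the trivializations extend over an open set $Z^0$, whose complement $D$ is a divisor with simple normal crossings. Let $\cZ$ be the normalization of $\cF \times_F Z$ in $Z^0$. It is a normal stack which contains $Z^0$ as a dense open set. Its coarse space is finite and birational over $Z$, so equals $Z$. The map $f: \cZ \rightarrow \cX$ is proper and representable of degree $\delta$.

We claim that if $W \subset Z$ has codimension $b$, then the order $n_W$ of the generic stabilizer of $\cZ$ along $W$ divides $N^b$. At most $b$ components of $D$ contain $W$. The trivialization of $L_\chi$ is a rational section $s_\chi$ on $\cZ$. Its orders along these components define a homomorphism $\Z^r \rightarrow \Z^b$. If $\chi$ is in the kernel, then by normality $s_\chi$ generates $L_\chi$ at the generic point of $\cW$, so $\chi$ is trivial on the stabilizer. The character group of the stabilizer therefore has at most $b$ generators. It is killed by $N$, and the claim follows.

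{\em Step 2: an inverse on $\cZ$.} The $\G_m^r$-bundle over $\cZ$ defined by the $L_\chi$ has trivial stabilizers and is affine over $Z$. So $\cZ$ is the quotient of a scheme by a torus. Let $C \subset Z$ be closed, with preimage $\cZ_C$. Brion's theorem \cite[Theorem 2.1]{Br} presents $A_*(\cZ_C)$ as a module over ${\rm Sym}(\Z^r)$, where $\chi$ acts by $c_1(L_\chi)$. The generators are the $[\cW]$ with $W \subset C$. The relations are $\dv \varphi = \chi \cdot [\cW]$, for $\varphi$ a nonzero rational section of $L_\chi$ on $\cW$.

The bundle $L_\chi^{\otimes N}$ descends to a line bundle $M_\chi$ on $Z$. Define $\sigma: A_i(\cZ_C) \rightarrow A_i(C)$ by
$$\sigma(\chi_1 \cdots \chi_a [\cW]) = \frac{N^b}{n_W}\, c_1(M_{\chi_1}) \cdots c_1(M_{\chi_a}) \cap [W],$$
where $b = j-a$ is the codimension of $W$ in $Z$. The coefficient is an integer by Step 1.

To check the relations, write $\dv \varphi = \sum m_V [{\cal V}]$. Then $\varphi^N$ is a rational section of $M_\chi$ on $W$, and by (\ref{divisor}) its divisor is $\sum (N n_W m_V/n_V)[V]$. Therefore
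$$\sum_V \frac{N^{b+1}}{n_V}\, m_V [V] = \frac{N^b}{n_W} \dv_W(\varphi^N),$$
and the right side represents $(N^b/n_W)\, c_1(M_\chi) \cap [W]$. Thus $\sigma$ is well defined. It commutes with enlarging $C$, and the formula shows that $\hp \sigma = N^j$.

{\em Step 3.} Since $\cX$ is smooth, there is a pullback $f^!: A_i(\cX) \rightarrow A_i(\cZ)$. It is defined with supports in any closed substack, and $f_*f^! = \delta$ with supports (\cite[Section 8.1]{Fu}, applied to mixed spaces). Put $\tau = \bar{f}_* \sigma f^!$. For an $i$-dimensional subvariety $W \subset Y$, the same formula defines $\tau_W: A_i(\cW) \rightarrow A_i(W)$, compatibly with $\tau$. By (\ref{push}),
$$\hp\, \tau_W = f_* \hp\, \sigma f^! = \delta N^j.$$
Both $A_i(\cW)$ and $A_i(W)$ are infinite cyclic, so also $\tau_W \hp = \delta N^j$. As this holds for every $W$, we get $\tau \hp = \delta N^j$ on $A_i(Y)$. \qed

The second estimate is a crude one, used only to pass from smooth spaces to singular ones. Its proof follows Grothendieck's method of bounding the Chern classes of a finite group \cite{Gr}.

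\begin{lemma} \label{crude}
If $\dim Y \leq i + l$, then multiplication by $N \prod_{d=1}^{l} (2N \cdot d!)$ carries $A_i(\cX)$ into the image of $\hp$.
\end{lemma}
Proof. We first show that $A^d(\cG_W)$ is killed by $2N \cdot d!$ for $d \geq 1$. Vector bundles on $\cG_W$ form a semisimple category, so $K_0(\cG_W)$ injects into the character ring of the geometric stabilizer. Hence $\psi^{1+2N}$ is the identity on $K_0(\cG_W)$, and $\psi^N$ is the rank.

A mixed space of $\cG_W$ is a smooth quasi-projective variety over $k(W)$. It is open in a vector bundle over $\cG_W$, so its $K_0$ is a quotient of $K_0(\cG_W)$. Let $x \in A^d(\cG_W)$. By Riemann--Roch without denominators \cite[Section 15.3]{Fu}, $(d-1)!\,x = c_d(\xi)$ for some $\xi \in K_0(\cG_W)$. Since $c_d(\psi^a \xi) = a^d c_d(\xi)$, this class is killed by $N^d$ and by $(1+2N)^d - 1$. At a prime dividing $N$, the last number has the same valuation as $2Nd$. This proves the assertion.

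Now suppose that a class in $A_i(\cX)$ is supported over a closed set of dimension $i+d$, with $d \geq 1$. By localization, its multiple by $2N \cdot d!$ is supported over a closed set of dimension $i+d-1$. After $l$ steps we have a combination of classes $[\cW]$ with $\dim W = i$, and $N[\cW]$ is in the image of $\hp$. \qed

\subsection{Proof of Theorems \ref{main} and \ref{operational}}

\paragraph{Proof of Theorem \ref{main}(a).} By (G2), $\hp = m\,\rho^*\hp'$. The kernel of $\rho^*$ is killed by $t_jm^{j+1}$, by Theorem \ref{gerbe}. The kernel of $\hp'$ is killed by $(N/m)^j$, by Proposition \ref{split} with $\delta = 1$. So $\kappa$ is killed by $m \cdot t_jm^{j+1} \cdot (N/m)^j$. \qed

\paragraph{Proof of Theorem \ref{main}(b).} We use envelopes, as in \cite{Ki}. Let $\cX_0 = \cX_{red}$, and let $\cX_{a+1}$ be the singular locus of $\cX_a$. Choose resolutions $\tilde{\cX}_a \rightarrow \cX_a$ which are isomorphisms off $\cX_{a+1}$. Let $\cE_a \subset \tilde{\cX}_a$ be the preimage of $\cX_{a+1}$, so that $\dim \cE_a \leq n-1$. By \cite[Example 1.8.1]{Fu} the sequence
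\begin{equation} \label{blowup}
A_i(\cE_a) \rightarrow A_i(\tilde{\cX}_a) \oplus A_i(\cX_{a+1}) \rightarrow A_i(\cX_a) \rightarrow 0
\end{equation}
is exact. Put $\tilde{\cX}_{\geq a} = \coprod_{b \geq a} \tilde{\cX}_b$, with coarse space $\tilde{Y}_{\geq a}$. All stacks in this proof are representable over $\cX$, so the orders of their stabilizers divide $N$. Let $C = N\prod_{d=1}^{j-1}(2N \cdot d!)$.

\medskip
Claim: if $x \in A_i(\tilde{\cX}_{\geq a})$ maps to $0$ in $A_i(\cX_a)$, then $Cx = \hp(w)$ for some $w \in A_i(\tilde{Y}_{\geq a})$ which maps to $0$ in $A_i(Y)$.
\medskip

Assume the claim, and let $z \in \kappa$. Every subvariety of $Y$ lifts birationally to $\tilde{Y}_{\geq 0}$, so $z$ lifts to a class $\tilde{z}$ there. By (\ref{push}), the claim applies to $x = \hp(\tilde{z})$. Then $C\tilde{z} - w$ is in the kernel of $\hp$ for the smooth stack $\tilde{\cX}_{\geq 0}$. By (a), applied to each component, it is killed by $t_jN^{j+2}$. Pushing forward to $Y$ gives $t_jN^{j+2}Cz = 0$, which is (b).

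Proof of Claim: We use descending induction on $a$. The generic point of an integral closed substack of $\cE_a$ maps into some $\cX_b - \cX_{b+1}$ with $b > a$, so it lifts to $\tilde{\cX}_b$. Take the closure of the graph of this lift. By Noetherian induction, a finite disjoint union $\cE'$ of such closures surjects onto $\cE_a$ on Chow groups. It has dimension at most $n-1$, and has proper representable maps $\alpha: \cE' \rightarrow \tilde{\cX}_a$ and $\beta: \cE' \rightarrow \tilde{\cX}_{\geq a+1}$ over $\cX$.

By (\ref{blowup}) there is a $u \in A_i(\cE')$ such that
$$x = (\alpha_*u, -\beta_*u) + (0,x'),$$
where $x'$ maps to $0$ in $A_i(\cX_{a+1})$. The inductive hypothesis applies to $x'$. By Lemma \ref{crude}, $Cu = \hp(v)$ for a class $v$ on the coarse space of $\cE'$. So $C$ times the first term is $\hp(\bar{\alpha}_*v, -\bar{\beta}_*v)$, and the class $(\bar{\alpha}_*v, -\bar{\beta}_*v)$ maps to $0$ in $A_i(Y)$. \qed

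\paragraph{Proof of Theorem \ref{main}(c).} Let $Y' \subset Y$ be closed of dimension at most $d$, with $d > i$. Let $z$ be an $i$-cycle on $Y'$ such that $\hp(z) = 0$ in $A_i(\pi^{-1}Y')$. We show that $Nz$ is rationally equivalent to a cycle with the same property for a closed set of dimension at most $d-1$. After $j$ steps we reach dimension $i$, where $\hp$ is injective, and (c) follows.

Consider the terms $C_2 \stackrel{\partial}{\rightarrow} C_1 \stackrel{\partial}{\rightarrow} C_0$ of Rost's cycle complex \cite{Ro} on a mixed space of $\pi^{-1}Y'$. Here $C_0$ is the group of cycles which computes $A_i$, and $C_q$ is a sum of Milnor groups $K_q$ of residue fields. (The complex is defined for algebraic spaces, as these are Nisnevich locally schemes.) Write $\hp(z) = \partial \xi$.

Let $W$ be a $d$-dimensional component of $Y'$, and put $K = k(W)$. The part $\xi_W$ of $\xi$ over the generic point of $W$ is a cocycle on the mixed space of $\cG_W$, supported in codimension $d-i-1$. A $K$-point of $\cG_W$ gives a finite \'etale cover of this mixed space, of degree $n_W$, by $U_K$. The pullback of $\xi_W$ to $U_K$ is a boundary if $d > i+1$, by homotopy invariance \cite[Proposition 8.6]{Ro}. If $d = i+1$ it is a constant $\varphi_W \in K^*$. Pushing forward, and writing $C_1$ additively, we find that over the generic point of $W$
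$$n_W \xi_W = \partial \zeta_W + n_W\{\varphi_W\}$$
for some $\zeta_W \in C_2$. The last term is absent if $d > i+1$. Hence
$$\xi' = N\xi - \sum_W \frac{N}{n_W}\big(\partial \zeta_W + n_W\{\varphi_W\}\big)$$
lies over a closed set of dimension at most $d-1$. By (\ref{divisor}),
$$\partial \xi' = \hp\Big(Nz - \sum_W \frac{N}{n_W} \dv_W \varphi_W\Big),$$
as required. \qed

\paragraph{Proof of Theorem \ref{operational}.} The space $Y$ has an envelope which is a disjoint union of smooth quasi-projective varieties, and pullback to an envelope is injective on operational Chow groups \cite{Ki}. Let $T$ be one of these varieties, and let $y \in A^j(T)$ be the pullback of an element of the kernel of $\pi^*$. It suffices to kill $y$.

Let $\cT$ be a resolution of $(\cX \times_Y T)_{red}$. Let $\cT \rightarrow \cT'$ be the gerbe of (G2), and let $m$ be its order. The class $y$ vanishes on $\cT$, so $y' = t_jm^{j+1}y$ vanishes on $\cT'$ by Theorem \ref{gerbe}.

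The map $\cT' \rightarrow T$ is proper, and is an isomorphism over a dense open set $T^0$. By the moving lemma, $y'$ is represented by a cycle $z$ whose components all meet $T^0$. We may delete the closed set $|z| - T^0$ from $T$, since its codimension exceeds $j$. Then $z$ is also a cycle on the coarse space of $\cT'$, and the pullback of $y'$ is $\hp(z)$. By Proposition \ref{split}, $(N/m)^jz$ is rationally equivalent to $0$ on that coarse space, and hence on $T$. Thus $y$ is killed by $t_jmN^j$, which divides $t_jN^{j+1}$. \qed

\section{Chow groups of gerbes} \label{s.gerbes}
In this section we prove Theorem \ref{gerbe}. A prime $p$ is fixed, and $Y$ denotes a smooth quasi-projective variety. The facts (C1)--(C4) about algebraic cobordism are stated in Section \ref{cobordism}.

\subsection{A lattice in $K$-theory}
Let $R = \Z_{(p)}[v_1,v_2]$ and $\m = (p,v_1)$. Let $F$ be the formal group law over $R$ with logarithm $\sum \lambda_a t^{p^a}$, where
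$$\lambda_0 = 1, \qquad p\lambda_1 = v_1, \qquad p\lambda_a = v_1^{p^{a-1}}\lambda_{a-1} + v_2^{p^{a-2}}\lambda_{a-2} \quad (a \geq 2).$$
This is the universal $p$-typical law with the Hazewinkel generators $v_3, v_4, \ldots$ set to $0$. Modulo $p$ its $p$-series is $[p](t) = F(v_1t^p, v_2t^{p^2})$ \cite[Appendix A2.2]{Ra}. The recursion shows that $p^a\lambda_a \in R$, and that
\begin{equation} \label{lambda}
p^a\lambda_a \equiv v_1^{(p^a-1)/(p-1)} \pmod p.
\end{equation}

Let $\Gamma$ be the ring of Witt vectors of an algebraic closure of ${\bf F}_p(v_1,v_2)$. Embed $R$ in $\Gamma$ by sending $v_1$ and $v_2$ to their Teichm\"uller lifts, which are units. Since $R/p \rightarrow \Gamma/p$ is injective, $\Gamma/R$ is torsion free. So $A \otimes R \rightarrow A \otimes \Gamma$ is injective for every abelian group $A$. Over the residue field of $\Gamma$ the law $F$ has height $1$. By Lazard's classification \cite[Appendix A2.2]{Ra} and the uniqueness of deformations in height $1$ \cite{LT}, $F$ is isomorphic over $\Gamma$ to the multiplicative law.

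Write $\Omega_R$ and $\Omega_\Gamma$ for algebraic cobordism with coefficients extended to $R$ and $\Gamma$. Let $\cI(Y)$ be the image of $\Omega_R(Y)$ in $\Omega_\Gamma(Y)$, and put
$$\cL(Y) = \{z \in \Omega_\Gamma(Y) : v_1^az \in \cI(Y) \mbox{ and } v_2^az \in \cI(Y) \mbox{ for some } a\}.$$
Finally let $\epsilon = \lfloor (j-1)/(p-1) \rfloor$.

\begin{lemma} \label{operations}
(a) There is an isomorphism of $\Gamma$-algebras $\Omega_\Gamma(Y) \simeq K_0(Y) \otimes \Gamma$ which commutes with pullback. It takes $c_1(L)$ to a fixed power series in $[L]-1$.

(b) The operation $\psi = \psi^p \otimes 1$ preserves $\cI(Y)$.

(c) There is a $\Gamma$-linear map $\Lambda: \Omega_\Gamma(Y) \rightarrow A^j(Y) \otimes \Gamma$ such that $\Lambda\psi = p^j\Lambda$ and $\Lambda(\cL(Y)) \subset A^j(Y) \otimes R$. If $\tilde{y} \in \Omega_R(Y)$ lifts $y \in A^j(Y)$, then $\Lambda(\tilde{y}) \equiv p^\epsilon y$ modulo $(v_1,v_2)$ in $A^j(Y) \otimes R$.
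\end{lemma}
Proof. Part (a) follows from (C1) and (C3), because $F$ is isomorphic to the multiplicative law over $\Gamma$. By (C3), the endomorphism $[p]$ of $F$ defines an $R$-linear multiplicative operation on $\Omega_R$. It is compatible with $\psi$ on products of projective spaces, and hence everywhere. This proves (b).

For (c), let $S$ be $R$ or $\Gamma$. Send $f \in S[[x_1, \ldots, x_l]]$ to $p^\epsilon$ times the part of degree $j$ of
$$f(\exp_F t_1, \ldots, \exp_F t_l).$$
Give $\lambda_a$ the weight $p^a-1$. The coefficient of $t^{w+1}$ in $\exp_F t$ is an integral polynomial of weight $w$ in the $\lambda_a$. Only products of total weight at most $j-1$ occur in degree $j$. Since $p^a\lambda_a \in R$ and $a \leq (p^a-1)/(p-1)$, the factor $p^\epsilon$ clears all denominators.

These maps commute with the pullbacks listed in (C3). For the Segre maps this is the identity $\exp_F(t+t') = F(\exp_F t, \exp_F t')$. We obtain additive operations $\Lambda: \Omega_S \rightarrow A^j \otimes S$. They are $S$-linear, they are compatible with $R \subset \Gamma$, and they satisfy $\Lambda\psi = p^j\Lambda$. Modulo $(v_1,v_2)$, the operation for $R$ is $p^\epsilon$ times the degree $j$ part of the natural map to Chow groups. Each of these identities is clear on products of projective spaces, so it holds in general by (C3).

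It remains to treat $z \in \cL(Y)$. We have $v_1^a\Lambda(z) = f_1$ and $v_2^a\Lambda(z) = f_2$, where $f_1$ and $f_2$ are polynomials in $v_1, v_2$ with coefficients in $A^j(Y) \otimes \Z_{(p)}$. Then $v_2^af_1 = v_1^af_2$, so $v_1^a$ divides $f_1$. As $v_1$ is a unit in $\Gamma$, it follows that $\Lambda(z) \in A^j(Y) \otimes R$. \qed

\subsection{Descent of the Adams operation} \label{descent}
Let $\cG \rightarrow Y$ be a $\mu_p$-gerbe. The ring $K_0(\cG)$ is graded by the weights of $\mu_p$, and its part of weight $0$ is $K_0(Y)$. The operation $\psi^p$ multiplies weights by $p$. So it defines a ring homomorphism $\theta: K_0(\cG) \rightarrow K_0(Y)$.

By (G1), $\cG$ carries a nonzero vector bundle $V$ of weight $1$. The class $\theta(\lambda_{-1}V^\vee)$ has rank $0$ and is therefore nilpotent. Replacing $V$ by a sum of copies of itself, we may assume that this class is $0$.

Let $Y'$ be the complement of the zero section of $V$. Let $P \rightarrow Y$ be the Severi--Brauer scheme which is the coarse space of the bundle of lines $\P(V)$. Then $Y'$ is a $\G_m$-bundle over $P$, so it is a smooth quasi-projective variety. By localization, $K_0(Y') = K_0(\cG)/(\lambda_{-1}V^\vee)$. Using Lemma \ref{operations}(a) we obtain a homomorphism of $\Gamma$-algebras
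$$\theta: \Omega_\Gamma(Y') \rightarrow \Omega_\Gamma(Y).$$
It commutes with base change in $Y$, and it sends the pullback of a class $z \in \Omega_\Gamma(Y)$ to $\psi(z)$.

\begin{prop} \label{key}
$p\,\theta(\cL(Y')) \subset \cL(Y)$.
\end{prop}

Call a projective map $q: Z \rightarrow Y$ {\em splitting} if $Z$ is smooth and the gerbe $\cG \times_Y Z$ carries a line bundle of weight $1$. For example, $P \rightarrow Y$ is splitting. Let $J \subset \cI(Y)$ be the ideal generated by the images of $q_*\Omega_R(Z)$, for all splitting maps $q$. Since $\theta$ is $\Gamma$-linear, the proposition follows at once from the next two lemmas.

\begin{lemma} \label{ideal}
$J \cdot \theta(\cI(Y')) \subset \cI(Y)$.
\end{lemma}
Proof. Let $q: Z \rightarrow Y$ be splitting, and let $A$ be a line bundle of weight $1$ over $Z$. Then $V$ pulls back to $V_0 \otimes A$ and $A^{\otimes p} = M$, where $V_0$ and $M$ are bundles on $Z$.

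The variety $Z' = Y' \times_Y Z$ is a $\G_m$-bundle over $\P(V_0)$, and $\cO(1)$ is isomorphic to $A$ on $Z'$. Hence $\Omega_R(Z')$ is generated as an $\Omega_R(Z)$-algebra by $c_1(A)$. Since $\theta[A] = [M]$, we have $\theta(c_1(A)) = c_1(M)$. Together with Lemma \ref{operations}(b), this gives $\theta(\cI(Z')) \subset \cI(Z)$.

So if $z \in \cI(Y')$, then $q^*\theta(z) \in \cI(Z)$. For $\gamma \in \Omega_R(Z)$, the projection formula now shows that $q_*(\gamma)\theta(z) = q_*(\gamma\, q^*\theta(z))$ lies in $\cI(Y)$. \qed

\begin{lemma} \label{heighttwo}
The ideal $J$ contains $v_1^a$ and $pv_2^a$ for all large $a$.
\end{lemma}
Proof. Let $p^b$ be the index of the generic fiber of $P$. This fiber contains a closed point of degree $p^b$, and a twisted form of $\P^{p^b-1}$. The classes of these two varieties in $R$ are $p^b$ and $p^b\lambda_b$, by (C2) and (C4). Take their closures in $P$ and resolve. By (C2), the image of $\Omega_R(P)$ in $\Omega_R(Y)$ contains both constants up to nilpotent errors. This image is an ideal, so by (\ref{lambda}) it contains $\m^a$ for some $a$. In particular $\m^a \subset J$.

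Over $P$ write $V = V_0 \otimes A$ and $A^{\otimes p} = M$, as above. Let $Z$ be the complete flag bundle of $V_0$, with projection $q: Z \rightarrow Y$. Pushforward along a projective bundle is surjective. Hence $v_1^a = q_*\gamma$ for some $\gamma \in \Omega_R(Z)$.

Let $d$ be the rank of $V$. Let $x_1, \ldots, x_d \in \Omega_R(Z)$ be the Chern roots of $V_0$, and put $x_0 = c_1(M^{-1})$. With $h = \dim Z + 1$, they define a map to $\Omega_R(Z)$ from the finite free $R$-algebra
$$S = R[x_0, \ldots, x_d]/(x_0, \ldots, x_d)^h.$$

For large $r$, let $P_r \rightarrow Y$ be the Severi--Brauer scheme of $V^{\oplus p^r}$. The bundle $\cO(p)$ on $\P(V^{\oplus p^r})$ descends to a line bundle $L_r$ on $P_r$. Put $e = dp^{r-2}$, and let $w_r$ be the pushforward of $c_1(L_r)^{e-1}$ to $Y$. Then $w_r \in J$. Set
$$\nu_r = w_r - pv_2^e.$$
Over $Z$, the scheme $P_r$ becomes $\P(V_0^{\oplus p^r})$, and $L_r$ becomes $\cO(p) \otimes M^{-1}$. By (C4), $q^*w_r$ is the residue computed in Lemma \ref{res} below. Thus $q^*\nu_r$ lies in the image of $\m^{r-h-1}S$.

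Let $Q = v_1^{-a}q_*(\gamma S) \subset \Omega_\Gamma(Y)$. This is a finitely generated $R$-module which does not depend on $r$. Since $v_1^a\nu_r = q_*(\gamma\, q^*\nu_r)$, we have
$$\nu_r \in \m^{r-h-1}Q \cap \cI(Y).$$
Apply the Artin--Rees lemma to the submodule $Q \cap \cI(Y)$ of $Q$. For large $r$ it gives $\nu_r \in \m^a\cI(Y) \subset J$. Therefore $pv_2^e \in J$. \qed

\subsection{Proof of Theorem \ref{gerbe}}
Let $p^s$ be the exact power of $p$ dividing $m$. It suffices to show, for each $p$, that the kernel is killed by $p^{\epsilon + s(j+1)}$ after tensoring with $\Z_{(p)}$. By (G3) we may assume that $\cB$ is a smooth quasi-projective variety $Y$.

\paragraph{Reduction to a tower.} Let $\cG' \rightarrow \cG$ be the finite \'etale cover which parameterizes Sylow $p$-subgroups of the stabilizers. These are all conjugate, so $\cG'$ is again a gerbe over $Y$. Rigidifying along the universal Sylow subgroup factors it as $\cG' \rightarrow \cG'' \rightarrow Y$. The first map is a gerbe of order $p^s$, and the second has order prime to $p$.

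The generic fiber of $\cG''$ corresponds to an extension of the absolute Galois group of $k(Y)$ by a group of order prime to $p$. This extension splits over a pro-$p$ Sylow subgroup, so the fiber has a point over a field extension of degree prime to $p$. By Proposition \ref{split}, $A^j(Y) \rightarrow A^j(\cG'')$ is injective after tensoring with $\Z_{(p)}$. Applying (G3) to $\cG''$, we are reduced to the case $m = p^s$, with $s \geq 1$.

The central elements of order $p$ in the stabilizers now form a finite \'etale cover of $Y$, of degree prime to $p$. Replace $Y$ by a component whose degree is prime to $p$. Then the inertia contains a central $\mu_p$, along which we rigidify. Repeating this, we may assume that there is a tower of $\mu_p$-gerbes
$$\cG = \cG_s \rightarrow \cG_{s-1} \rightarrow \cdots \rightarrow \cG_0 = Y.$$

Put $Y_0 = Y$. Given $Y_a \rightarrow \cG_a$, let $Y_{a+1}$ be the variety $Y_a'$ of Section \ref{descent} for the gerbe $\cG_{a+1} \times_{\cG_a} Y_a$. It maps to $\cG_{a+1}$. Let $\Theta: \Omega_\Gamma(Y_s) \rightarrow \Omega_\Gamma(Y)$ be the composite of the maps $\theta$. It sends the pullback of $z \in \Omega_\Gamma(Y)$ to the $s$-fold iterate $\psi^s(z)$. By Proposition \ref{key},
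$$p^s\Theta(\cL(Y_s)) \subset \cL(Y).$$

\paragraph{Conclusion.} Let $y \in A^j(Y)$ vanish on $\cG$, and hence on $Y_s$. Lift it to $\tilde{y} \in \Omega_R(Y)$. By (C1), the pullback of $\tilde{y}$ to $Y_s$ has the form $v_1u_1 + v_2u_2$, with $u_1, u_2 \in \Omega_R(Y_s)$. Applying $p^s\Theta$ gives
$$p^s\psi^s(\tilde{y}) = v_1z_1 + v_2z_2, \qquad z_1, z_2 \in \cL(Y).$$
Now apply $\Lambda$. By Lemma \ref{operations}(c) we obtain the identity
$$p^{s(j+1)}\Lambda(\tilde{y}) = v_1\Lambda(z_1) + v_2\Lambda(z_2)$$
in $A^j(Y) \otimes R$. Setting $v_1 = v_2 = 0$ gives $p^{\epsilon + s(j+1)}y = 0$ in $A^j(Y) \otimes \Z_{(p)}$. \qed

\section{Some technical facts}
\subsection{Algebraic cobordism} \label{cobordism}
Let $\Omega^*$ be the algebraic cobordism of Levine and Morel \cite{LM}, on smooth quasi-projective varieties. Its coefficient ring is the Lazard ring ${\bf L}$. For a ring $S$ with a formal group law $F$, put $\Omega_S = \Omega^* \otimes_{\bf L} S$. This is the degree $0$ part of the graded theory with coefficients $S[\beta,\beta^{-1}]$. It has pullbacks and projective pushforwards, and satisfies localization, homotopy invariance and the projective bundle theorem. A product of more than $\dim Y$ first Chern classes on $Y$ vanishes. We have used the following results.

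(C1) For the additive law, $\Omega_S = A^* \otimes S$. For the multiplicative law, $\Omega_S = K_0 \otimes S$ \cite[Theorems 1.2.18 and 1.2.19]{LM}. In particular $\Omega_R/(v_1,v_2) = A^* \otimes \Z_{(p)}$.

(C2) For any field $K$ of characteristic $0$, $\Omega^*(K) = {\bf L}$, compatibly with field extensions. A class on a variety which vanishes at the generic point is nilpotent \cite[Sections 4.3--4.5]{LM}.

(C3) Additive operations from $\Omega_S$ to $\Omega_{S'}$, or to $A^j \otimes S'$, correspond bijectively to families of homomorphisms on the $(\P^\infty)^l$, $l \geq 0$, which commute with pullback by permutations, partial diagonals, partial Segre maps, inclusions of points and projections. Multiplicative operations correspond bijectively to morphisms of formal group laws \cite[Theorems 1.1 and 1.3]{Vk2}. Here an operation is a transformation which commutes with all pullbacks, and $\Omega_S((\P^\infty)^l) = S[[x_1, \ldots, x_l]]$.

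(C4) The invariant differential of $F$ is $\omega = \sum_a [\P^a]\,t^a\,dt$. If $E$ is a vector bundle with Chern roots $x_a$, and $f$ is a power series, then the pushforward of $f(c_1(\cO(1)))$ from the bundle of lines $\P(E)$ is
$$\Res \frac{f(t)\,\omega}{\prod_a F(t,x_a)}.$$
The residue is the coefficient of $t^{-1}dt$, the $x_a$ being nilpotent. These are the formulas of Mishchenko and Quillen. For algebraic cobordism see \cite[Theorem 5.35]{Vk1}.

\subsection{A residue} \label{residue}
We keep the notation $R$, $\m$, $F$ of Section \ref{s.gerbes}.

\begin{lemma} \label{res}
Let $S = R[x_0, \ldots, x_d]/(x_0, \ldots, x_d)^h$. Put $u = F([p](t),x_0)$ and $D = \prod_{a=1}^d F(t,x_a)$. If $r > h$ and $e = dp^{r-2}$, then
$$\Res \frac{u^{e-1}\,\omega}{D^{p^r}} \equiv p\,v_2^e \pmod{\m^{r-h-1}S}.$$
\end{lemma}
Proof. Let $\rho$ be the residue, and let $\n = (\m, x_0, \ldots, x_d) \subset S$. Modulo $\n$ we have $D \equiv t^d$ and $u \equiv v_2t^{p^2}$. Since $p \in \n$, raising a congruence modulo $\n^a$ to the $p$-th power gives a congruence modulo $\n^{a+1}$. So, with $l = dp^r = p^2e$,
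$$D^{p^r} \equiv t^l, \qquad u^e \equiv v_2^e\,t^l \pmod{\n^{r-1}}.$$

From $\log_F u = p\log_F t + \log_F x_0$ we get $p\,\omega = (1 + u\,g(u))\,du$, where $g$ is a power series over $R$. Thus, modulo $\n^{r-1}$,
$$p\rho \equiv \Res \frac{u^{e-1}du}{t^l} + \Res \frac{u^e g(u)\,du}{t^l}.$$
The second term vanishes modulo $\n^{r-1}$, because there $t^l$ divides $u^e$. Since $S$ is torsion free and $e\,u^{e-1}du = d(u^e)$, the first term is $l/e = p^2$ times the coefficient of $t^l$ in $u^e$. Therefore
$$p(\rho - pv_2^e) \in \n^{r-1} \subset \m^{r-h}S.$$
Finally, $S$ is free over $R$, and if $f \in R$ satisfies $pf \in \m^a$ then $f \in \m^{a-1}$. \qed

\end{document}
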